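# Optimal truncation of the connectivity expansion, and a sharp threshold at mean degree log 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monteil and Nurligareev described the complete asymptotic expansion of the probability $P_n$ that $G(n,p)$ is connected, for fixed $p$ and a fixed number of terms. We let both vary and determine the range of validity and the best accuracy of this expansion. Truncated after $2n/3$ terms, it gives $P_n$ with exponentially small relative error as soon as the limiting mean degree exceeds $\log 4$, although $P_n$ may then be exponentially small. Below $\log 4$ no truncation works stably. We find the Gaussian profile of this transition and the exact exponential rate of the optimal error. For fixed $p$ we obtain an asymptotic formula for the remainder after $n/2$ terms.

## 1. Introduction

Write $q=1-p=e^{-t}$ and $c=nt$, so that $c\sim np$ when $p\to0$. Let $\kappa$ denote the number of components, and put
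$$a_k=\mathbb E(-1)^{\kappa(G(k,p))},\qquad B_k=\binom nk q^{k(n-k)},\qquad S_r=\sum_{0\le k<r}a_kB_k ,$$
with $a_0=1$.

### Previous results

Following Gilbert [5] and Wright [12], Monteil and Nurligareev [7] proved that for $p=1/2$ and fixed $r$,
$$P_n=S_r+O(n^rq^{rn}).\tag{1}$$
In that case $a_k=-i_k2^{-\binom k2}$ for $k\ge1$, where $i_k$ counts irreducible tournaments. They recently extended (1) to every fixed $p$ [9]. Their proofs use Bender's theorem [2], with $p$ and $r$ fixed. Dovgal and Nurligareev [3] list the behaviour of such expansions as $p\to0$ among the extensions that their method does not cover.

For graphs with a prescribed number of edges, Wright [12] obtained an expansion of a similar type above the connectivity threshold. In the sparse regime the known results are of a different kind. Stepanov [11] proved that, uniformly for $c$ bounded away from $0$,
$$P_n\sim\Bigl(1-\frac c{e^c-1}\Bigr)(1-e^{-c})^n.\tag{2}$$
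De Panafieu [10] gave a complete expansion, with polynomially small errors, for the number of connected graphs with linearly many edges.

### New results

The terms $a_kB_k$ can alternate in sign, so a single partial sum can be close to $P_n$ by accident. We therefore measure accuracy on three consecutive partial sums:
$$\mathcal E_r=\max_{0\le j\le2}\Bigl|\frac{S_{r+j}}{P_n}-1\Bigr|,\qquad \mathcal E=\min_{r\ge0}\mathcal E_r .$$
We will see that $S_r=0$ for $r>n$, so $\mathcal E\le1$.

Let $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$ and $\lambda_0=\frac43\log2$. Define the continuous function
$$I(c)=\begin{cases}0,&c\le\log4,\\ \lambda_0+\log(1-e^{-c})-H(\lambda_0/c),&\log4\le c\le\log16,\\ \log\cosh(c/4),&c\ge\log16.\end{cases}$$

**Theorem 1.** Fix $p_0<1$. Let $n\to\infty$, with $0<p=p(n)\le p_0$.

**(a) Threshold.** If $np\to c_\infty\in(\log4,\infty]$, then for some $\varepsilon>0$,
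$$P_n=S_{\lfloor 2n/3\rfloor}\bigl(1+O(e^{-\varepsilon n})\bigr).$$
If $np\to c_\infty<\log4$, then $\mathcal E\to1$.

**(b) Optimal accuracy.** Uniformly in $p$,
$$\mathcal E=\exp\bigl(-nI(c)+o(n)\bigr).$$
If $c\to\infty$, this accuracy is attained at $r=\lfloor n/2\rfloor$. If $c$ has a limit in $(\log4,\infty)$, it is attained at any $r\sim\alpha^*n$, where
$$\alpha^*=\max\Bigl(\frac{\lambda_0}c,\ \frac{e^{c/2}-2}{2(e^{c/2}-1)}\Bigr).$$

**(c) Critical window.** If $np=\log4+z/\sqrt n$ with $z$ fixed, then $\mathcal E\to\Phi(-\tau z)$. Here $\Phi$ is the standard normal distribution function and
$$\tau=\frac{\sqrt{2(3+2\log4)(3-\log4)}}{3\log4}\approx1.038 .$$

Thus the series remains valid far below the connectivity threshold $p=(\log n)/n$. The proof rests on a phase transition in the coefficients.

**Theorem 2.** Let $k\to\infty$ and $kp\to\lambda\in[0,\infty)$. If $\lambda<\lambda_0$, then $a_k\sim(-1)^k(1+\lambda)q^{k^2}$. If $\lambda>\lambda_0$, then $a_k$ is eventually negative and $|a_k|/q^{k^2}$ grows exponentially in $k$.

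The next theorem strengthens both theorems of [7] in their original setting $p=1/2$. Let $\omega(k)$ equal $1$, $\frac12$ or $0$ according as $k<n/2$, $k=n/2$ or $k>n/2$. Put $S^*=\sum_k\omega(k)a_kB_k$.

**Theorem 3.**

**(a)** For all $n\ge1$ and $0<p<1$,
$$|P_n-S^*|\le2^nq^{n^2/4}\bigl((1+\tfrac12q^{n/6})^n-1\bigr).$$

**(b)** If $nq^n\le K$ and $r\le n/4$, then $P_n=S_r+O(B_r)$, with a constant depending only on $K$.

**(c)** For fixed $p$,
$$P_n-S^*\sim D_n:=n\binom{n-1}{\lfloor n/2\rfloor}q^{\lfloor(n+1)^2/4\rfloor-1}.$$
If $i_k^{(2)}$ counts tournaments with two irreducible components and $D_n$ is taken at $p=1/2$, then
$$\frac{i_n}{2^{\binom n2}}=1-\sum_{k\ge1}\omega(k)\bigl(2i_k-i_k^{(2)}\bigr)\binom nk\frac{2^{k(k+1)/2}}{2^{nk}}+(3+o(1))D_n .$$

Besides (2), we use only standard generating-function identities and classical analysis. The inclusion–exclusion over components in Section 2 appears in [8]. Gaussian integrals for the graph series were used in [4]. The function of Section 3 is a Laplace transform of the lognormal law; see [1] for its saddle point and [6] for its Mellin–Barnes form.

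## 2. Proof of Theorem 3

Call a vertex set *closed* if it is a union of components. For $Q\in\{-1,-2\}$ put
$$X_Q=\sum_{U\text{ closed}}\omega(|U|)\,Q^{\kappa(U)}-(1+Q)^{\kappa-1},\qquad 0^0=1 .$$
Then $\mathbb EX_{-1}=S^*-P_n$.

If some component has more than $n/2$ vertices, the binomial theorem gives $X_Q=0$. Also $X_Q=0$ if there are exactly two components, both of size $n/2$. So $X_Q$ vanishes unless the graph is *exceptional*, meaning that $\kappa\ge3$ and all components have size at most $n/2$.

Consider ordered partitions $(C,U,W)$ of the vertex set with $|C|=s\in[1,n/3]$ and $|U|,|W|\le n/2$. There are at most $\binom ns2^{n-s}$ of them. Each separates at least $s(n-s)+\frac n2(\frac n2-s)$ pairs of vertices. So the expected number of them with all parts closed is at most
$$N_s=\binom ns2^{n-s}q^{n^2/4+s(n/2-s)}.$$

**(a)** In an exceptional graph, let $C$ be a smallest component. Pair each closed set $U$ disjoint from $C$ with $U\cup C$. A pair contributes at most $1$ to $|X_{-1}|$, and it cancels unless $|U|\le n/2\le|U|+|C|$. Hence $\mathbb E|X_{-1}|\le\sum_{1\le s\le n/3}N_s$. Now use $n/2-s\ge n/6$.

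**(b)** For bounded $n$ this follows from (a) and $|a_k|\le1$. So let $n$ be large and $K\ge1$. For $k\le n/3$,
$$\frac{B_{k+1}}{B_k}=\frac{n-k}{k+1}q^{n-2k-1}\le\frac{Kn^{(2k+1)/n}}{k+1}.$$
The right side is at most $2K$ for $k\le4K$. It is log-convex in $k$ and at most $1/2$ at $k=\lceil4K\rceil$ and at $k=n/3$, hence also between these points. Thus $\sum_{r\le k\le n/3}B_k=O(B_r)$. The terms with $n/3<k\le n/2$ and the error in (a) total at most
$$2^nq^{2n^2/9}+3^nq^{n^2/4}\le q^{3n^2/16}\le B_r .$$

**(c)** The number $3^\kappa$ counts the 3-colourings that are constant on components. Classifying these by the complement of a largest colour class gives
$$3\le\mathbb E3^{\kappa(G(k,p))}\le3(1+2q^{k/3})^k\to3.$$
In particular $\mathbb E[3^\kappa;\kappa\ge2]\to0$ for $G(k,p)$. Note also that $|X_Q|\le2\cdot3^\kappa$.

In an exceptional graph, repeatedly merging the two smallest parts produces a partition into three nonempty closed sets of size at most $n/2$. Conditionally on a given partition being closed, its parts induce independent random graphs. Therefore partitions whose smallest part has size at least $2$ contribute to $\mathbb E|X_Q|$ at most
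$$O\Bigl(\sum_{2\le s\le n/3}N_s\Bigr)=O(n^22^nq^{n^2/4+n})=o(D_n).$$

The remaining partitions have sizes $1,\lfloor\frac{n-1}2\rfloor,\lceil\frac{n-1}2\rceil$. The expected number of closed unordered partitions of this type is $D_n/2$ for odd $n$ and $D_n$ for even $n$. The cases in which a large part is disconnected contribute $o(D_n)$. When both large parts are connected, $X_Q$ equals $Q-Q^2$ for odd $n$ and $(Q-Q^2)/2$ for even $n$. Hence
$$\mathbb EX_Q\sim\tfrac12(Q-Q^2)D_n .$$

Taking $Q=-1$ gives the first assertion. For the second, take $Q=-2$ and $p=1/2$. The series $G(z)=\sum2^{\binom k2}z^k/k!$ satisfies $1/G=1-\sum_{k\ge1}i_kz^k/k!$ (see [7]), and $G^Q$ counts graphs with weight $Q^\kappa$. So for $k\ge1$,
$$2^{\binom k2}\,\mathbb E(-1)^{\kappa-1}=i_k,\qquad 2^{\binom k2}\,\mathbb E(-2)^{\kappa}=-(2i_k-i_k^{(2)}),$$
and the assertion follows. ∎

## 3. An analytic version of the graph series

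Put $\gamma_j=e^{tj^2/2}t^{-j}/\Gamma(j+1)$, and let $\widehat F(x)=\sum_{j\ge0}\gamma_jx^j$ be a formal series. It is the exponential generating function of graphs with edge weight $p/q$, evaluated at $xe^{t/2}/t$. The exponential formula gives
$$\log\widehat F=\sum_{j\ge1}P_j\gamma_jx^j,\qquad 1/\widehat F=\sum_{j\ge0}a_j\gamma_jx^j .$$
Since $B_k=\gamma_k\gamma_{n-k}/\gamma_n$, it follows that $\sum_{k=0}^na_kB_k=0$ for $n\ge1$. That is, $S_r=0$ for $r>n$.

For $x\notin[0,\infty)$, let $L=\log(-x)$ be the principal value and define
$$F(x)=\frac1{\sqrt{2\pi t}}\int_{\mathbb R}\exp\Bigl(-\frac{e^y+(y-L)^2/2}t\Bigr)dy.\tag{3}$$
This is an entire function of $L$. For $x>0$, $F(x)$ denotes the boundary value from above, given by $L=\log x-i\pi$. The boundary value from below is its complex conjugate.

**Lemma 4.** Let $F_m(x)=\sum_{j\le m}\gamma_jx^j$ and $\nu=m+\frac12$. For $|\operatorname{Im}L|\le\pi$,
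$$|F(x)-F_m(x)|\le K_{m,t}\,\gamma_\nu|x|^\nu$$
with $K_{m,t}<\infty$. If $\nu t>1$, one can take $K_{m,t}=\sqrt{2\pi/(t-1/\nu)}$.

*Proof.* For $x<0$ we have $F(x)=\mathbb E\exp(xe^Y/t)$, where $Y$ is centred normal with variance $t$. We use the classical formula
$$e^{-w}-\sum_{j\le m}\frac{(-w)^j}{j!}=\frac1{2\pi i}\int_{\operatorname{Re}s=\nu}\Gamma(-s)w^s\,ds\qquad(w>0).$$
Taking $w=-xe^Y/t$ and expectations gives
$$F(x)-F_m(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=\nu}\Gamma(-s)\,t^{-s}e^{sL+ts^2/2}\,ds .$$
Both sides are entire in $L$, so this holds for all $L$.

For $s=\nu+iy$ we have $|\Gamma(-s)\Gamma(1+s)|=\pi/\cosh\pi y$ and $|e^{sL}|\le|x|^\nu e^{\pi|y|}$. So we may take
$$K_{m,t}=\int_{\mathbb R}\Bigl|\frac{\Gamma(1+\nu)}{\Gamma(1+\nu+iy)}\Bigr|e^{-ty^2/2}dy .$$
The quotient equals $\prod_{j\ge1}(1+y^2/(\nu+j)^2)^{1/2}$. This is at most $e^{\pi|y|/2}$, and also at most $e^{y^2/(2\nu)}$. ∎

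Now substitute $x=Te^{-T}$. Let $\mathcal F(T)$ be the integral (3) with $L=\log(-T)-T$. It is analytic off $[0,\infty)$, and on the cut we again take the value from above. Put
$$f(T)=T-T^2/2 .$$
For $0<T\le1$, let $T^*\ge1$ be defined by $T^*e^{-T^*}=Te^{-T}$.

**Lemma 5.** Fix $M\ge1$ and $0<\beta<1$. As $t\to0$:

1. $\mathcal F(T)\sim(1-T)^{-1/2}e^{f(T)/t}$, uniformly for $0<|T|\le M$ and $\operatorname{Re}T\le\beta$, including both sides of the cut.
2. $\operatorname{Im}\mathcal F(T)\sim\frac12(T^*-1)^{-1/2}e^{f(T^*)/t}$, uniformly for $0<T\le\beta$.

*Proof.* By symmetry assume $\operatorname{Im}T\ge0$. Put $A(\eta)=e^\eta-1-\eta$ and $h_T(\eta)=TA(\eta)-\eta^2/2$. The substitution $y=\log(-T)+\eta$ gives
$$\mathcal F(T)=\frac{e^{f(T)/t}}{\sqrt{2\pi t}}\int e^{h_T(\eta)/t}d\eta,\tag{4}$$
along the line $\operatorname{Im}\eta=\pi-\arg T$. By Cauchy's theorem we may use any contour that starts along the negative real axis and ends, to the right, along a horizontal line within distance $\pi/2$ of this line. Indeed $\operatorname{Re}(Te^\eta)\le0$ between the two lines.

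Let $R_b$ be the segment $\eta=\sigma(b+i)$, $0\le\sigma\le\pi/2$, followed by the horizontal half-line to the right. We claim that for $b$ close to $1$,
$$\operatorname{Re}(A-\eta^2/2)\le0\quad\text{and}\quad\operatorname{Im}A\ge0\qquad\text{on }R_b.\tag{5}$$

On the half-line, $\eta=\xi+i\pi/2$ with $\xi\ge1$. The two quantities are $\pi^2/8-1-\xi-\xi^2/2$ and $e^\xi-\pi/2$, so (5) holds there.

On the segment with $b=1$, they are $e^\sigma\cos\sigma-1-\sigma$ and $e^\sigma\sin\sigma-\sigma$. Both vanish at $0$ together with their first derivatives, and their second derivatives are $-2e^\sigma\sin\sigma$ and $2e^\sigma\cos\sigma$. After division by $\sigma^3$ and $\sigma^2$ respectively, they are therefore strictly negative and strictly positive on $[0,\pi/2]$. These quotients are continuous in $(\sigma,b)$, which proves (5).

*Part 1.* If $\operatorname{Re}T\le0$, integrate along $\mathbb R$, where $\operatorname{Re}h_T\le-\eta^2/2$. If $a=\operatorname{Re}T\in(0,\beta]$, integrate along $(-\infty,0]\cup R_b$ with $b$ slightly larger than $1$. The inequalities (5) also hold on $(-\infty,0]$, so on this contour
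$$\operatorname{Re}h_T=a\operatorname{Re}(A-\eta^2/2)-\operatorname{Im}T\operatorname{Im}A-\tfrac12(1-a)\operatorname{Re}\eta^2\le-\varepsilon|\eta|^2 .$$
In both cases put $\eta=\sqrt t\,\zeta$. Then $h_T/t=-(1-T)\zeta^2/2+o(1)$ uniformly for bounded $\zeta$, and dominated convergence proves part 1.

*Part 2.* The points $T$ and $T^*$ give the same $L$, so we may use (4) with $T^*$ in place of $T$. Integrate along $(-\infty,0]\cup R_b$ with $b$ slightly smaller than $1$. The real half-line does not contribute to the imaginary part.

On the segment, $\operatorname{Re}A\le\operatorname{Re}\eta^2/2=-(1-b^2)\sigma^2/2$. On the horizontal part, $\operatorname{Re}A=-1-\xi$. By (5), on $R_b$,
$$\operatorname{Re}h_{T^*}\le(T^*-1)\operatorname{Re}A\le-\varepsilon(T^*-1)\min(|\eta|,|\eta|^2).$$
Put $\eta=\zeta\sqrt{t/(T^*-1)}$. Since $T^*-1$ is bounded away from $0$, we have $h_{T^*}/t\to\zeta^2/2$ uniformly in $T$, for bounded $\zeta$. Dominated convergence and $\int_0^{\infty(b+i)}e^{\zeta^2/2}d\zeta=i\sqrt{\pi/2}$ finish the proof. ∎

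For small $t$, Lemma 5 shows that $\mathcal F$ has no zeros in the slit region of part 1. Let $Z$ be either $1/\mathcal F$ or the branch of $\log\mathcal F$ that tends to $0$ at $0$. Let $\widehat Z$ be the corresponding formal series in $x$.

By Lemma 4, $\widehat Z$ is the asymptotic expansion of $Z$ as $x\to0$, uniformly in $\arg x$. Hence $[x^k]\widehat Z$ is the limit, as $\varepsilon\to0$, of the Cauchy integral over $|x|=\varepsilon$.

On the cut use the variable $\ell=\log x=\log T-T$, and put $\ell_\beta=\log\beta-\beta$. Let $\mathcal C$ be the positively oriented circle with diameter $[-\lambda,\beta']$, where $0<\lambda\le M$ and $0<\beta'\le\beta$. Deforming the contour in the $T$-plane gives
$$[x^k]\widehat Z=\frac1{2\pi i}\int_{\mathcal C}Z\,x^{-k}\,\frac{1-T}T\,dT+\frac1\pi\int_{-\infty}^{\ell_{\beta'}}(\operatorname{Im}Z)\,e^{-k\ell}\,d\ell.\tag{6}$$

## 4. The coefficients

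### Rate functions

Put $g(\lambda)=\lambda^2/2+\lambda-\lambda\log\lambda$, so that
$$\gamma_k=e^{g(kt)/t}\,k^ke^{-k}/k!\,.$$
As functions of $\ell\in(-\infty,-1)$, we have
$$\frac{dT}{d\ell}=\frac T{1-T}>0,\quad\frac{dT^*}{d\ell}=\frac{T^*}{1-T^*}<0,\quad\frac{df(T)}{d\ell}=T,\quad\frac{df(T^*)}{d\ell}=T^* .$$
In terms of $\Delta=T^*-T\in(0,\infty)$,
$$T=\frac\Delta{e^\Delta-1},\qquad T^*-2T=\Lambda(\Delta):=\Delta\,\frac{e^\Delta-2}{e^\Delta-1}.$$
The function $\Lambda$ is increasing, with $\Lambda(\log2)=0$ and $\Lambda(\log4)=\lambda_0$.

For $c>0$ and $\lambda\ge0$ define
$$\Pi(c)=\max_{\ell\le-1}\bigl[f(T^*)-f(T)-c\ell\bigr],\qquad\Psi(\lambda)=\max_{\ell\le-1}\bigl[f(T^*)-2f(T)-\lambda\ell\bigr].$$
Both brackets have negative second derivative in $\ell$. Their maxima are at the interior points $\Delta=c$ and $\Lambda(\Delta)=\lambda$ respectively. Substitution, and comparison with the endpoint $\ell=-1$, give
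$$\Pi(c)=g(c)+c\log(1-e^{-c}),\qquad\Pi(c)>c,\qquad\Psi(\lambda)>\lambda-\tfrac12.\tag{7}$$
The first formula implies
$$2\Pi(c/2)-\Pi(c)=-c\log\cosh(c/4).\tag{8}$$

Let $\delta(\lambda)=\Psi(\lambda)-g(\lambda)+\lambda^2$. It is strictly convex, because $\Psi$ is convex and $(\lambda^2-g)''=1+1/\lambda$. We compute two values.

- At $\lambda=0$ the maximiser has $T=\log2$ and $T^*=2T$, so $\delta(0)=-(\log2)^2$.
- At $\lambda=\lambda_0$ it has $T=\frac23\log2$ and $T^*=4T$, with $\lambda_0=2T$. So $\delta(\lambda_0)=2T\log2-3T^2=0$.

Therefore
$$\delta<0\ \text{ on }[0,\lambda_0),\qquad\delta>0\ \text{ on }(\lambda_0,\infty).\tag{9}$$

### Choice of $\beta$

Fix $M\ge1$, and put $\chi_\lambda(T)=-\operatorname{Re}f(T)-\lambda\log|Te^{-T}|$. By (7), $\chi_\lambda(1)=\lambda-\frac12<\Psi(\lambda)$. Also $g(\mu)-\mu$ is nondecreasing. By compactness, for every $\beta\in(\log2,1)$ close enough to $1$ there is $\varepsilon>0$ such that
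$$\chi_{\lambda'}(\beta)+g(c-\lambda')\le\Psi(\lambda)+g(c-\lambda)-\varepsilon\qquad(0\le\lambda\le\lambda'\le c\le M).\tag{10}$$
Fix such a $\beta$, and define $V_k$ by
$$\gamma_kV_k=\frac1\pi\int_{-\infty}^{\ell_\beta}\frac{\operatorname{Im}\mathcal F}{|\mathcal F|^2}\,e^{-k\ell}\,d\ell.\tag{11}$$
By Lemma 5, $V_k>0$ for small $t$.

**Proposition 6.** As $t\to0$, uniformly over integers $k\ge0$ with $\lambda=kt\le M$,
$$\gamma_kV_k\sim K(\lambda)\sqrt t\,e^{\Psi(\lambda)/t},\tag{12}$$
where $K$ is continuous and positive on $[0,M]$, and
$$a_k=(-1)^k(1+\lambda+o(1))\,q^{k^2}-V_k+O\bigl(\gamma_k^{-1}e^{\chi_\lambda(\beta)/t}\bigr).\tag{13}$$
The last term is $o(V_k)$.

*Proof.* By Lemma 5, the integrand in (11) is uniformly asymptotic to
$$\frac{1-T}{2\sqrt{T^*-1}}\exp\frac{f(T^*)-2f(T)-\lambda\ell}t .$$
The prefactor is bounded. The exponent is concave, with a nondegenerate maximum at a point where $T\le\log2<\beta$. Laplace's method gives (12). In particular,
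$$V_k=q^{k^2}\exp\bigl(\delta(\lambda)/t+O(\log(1/t))\bigr).\tag{14}$$
The last assertion follows from (12) and from (10) with $\lambda'=\lambda$.

It suffices to prove (13) along sequences on which $\lambda$ converges and $k$ is either constant or tends to infinity. If $k$ is constant, then $a_k\to(-1)^k$, and $V_k\to0$ by (14). So let $k\to\infty$.

Apply (6) with $Z=1/\mathcal F$ and with $-\lambda=-kt$ as the left endpoint of $\mathcal C$. On $\mathcal C$ the integrand is
$$(1+o(1))\,\frac{(1-T)^{3/2}}T\,J(T),\qquad J(T)=e^{-f(T)/t}x^{-k}.$$
Here $|J|=e^{\chi_\lambda/t}$ and $J'/J=(T-1)(T+\lambda)/(tT)$. So $T=-\lambda$ is a saddle point, at which
$$(\log J)''=\frac{1+\lambda}{\lambda t},\qquad J=(-1)^ke^{(g(\lambda)-\lambda^2)/t}.$$

*Suppose that $\lim\lambda>0$.* Take $\beta'=\beta$. The circle crosses the saddle vertically, which is the direction of steepest descent. So a short fixed arc around $-\lambda$ contributes
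$$(1+o(1))\frac{1+\lambda}{\sqrt{2\pi k}}\,J(-\lambda)=(-1)^k(1+\lambda+o(1))\,q^{k^2}\gamma_k.\tag{15}$$
On $\mathcal C$, the quantity $|T|^2$ is an affine function of $a=\operatorname{Re}T$. Hence
$$\chi_\lambda(T)=a^2-\tfrac12|T|^2-(1-\lambda)a-\tfrac\lambda2\log|T|^2$$
is convex in $a$. On the rest of the circle it is therefore largest either at the ends of the short arc or at $\beta$. That part of the integral is
$$O\bigl(e^{(\chi_\lambda(-\lambda)-\varepsilon')/t}+e^{\chi_\lambda(\beta)/t}\bigr)$$
for some $\varepsilon'>0$. The cut contributes exactly $-\gamma_kV_k$. This proves (13).

*Suppose that $\lambda\to0$.* Take $\beta'=\lambda$ and $T=-\lambda e^{i\phi}$, $|\phi|\le\pi$. Then
$$\frac{J(T)}{J(-\lambda)}=\exp\Bigl(k\bigl[(1-\lambda)(e^{i\phi}-1)+\tfrac\lambda2(e^{2i\phi}-1)-i\phi\bigr]\Bigr).$$
This has modulus at most $e^{-k(1-\lambda)(1-\cos\phi)}$. After rescaling $\phi$ by $\sqrt k$, dominated convergence shows that the whole circle contributes (15). The cut contributes between $-\gamma_kV_k$ and $0$, and $V_k=o(q^{k^2})$ by (9) and (14). So (13) holds again. ∎

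**Theorem 2** follows at once from (9), (13) and (14).

We also need a crude bound for large $\lambda$.

**Lemma 7.** If $t\to0$ and $\lambda=kt\to\infty$, then $-a_k\ge e^{-o(k)}$.

*Proof.* Apply (6) to $1/\mathcal F$ with the circle $|T|=\beta$. The integral over the circle is at most $e^{O(k)}$ in absolute value, while $k^{-1}\log\gamma_k\to\infty$. So $a_k=-V_k+O(e^{-k})$.

Restrict (11) to $\lambda\le T^*\le\lambda+1$. This is an $\ell$-interval of length between $1/2$ and $1$. On it, $f(T)=O(1)$ and $f(T^*)-\lambda\ell=g(\lambda)+O(1)$. Lemma 5 gives $V_k\ge\lambda^{-1/2}e^{-O(1/t)}=e^{-o(k)}$. ∎

## 5. Proof of Theorem 1 for bounded mean degree

By passing to subsequences, we may assume throughout that $c\to c_\infty\in[0,\infty]$.

If $r\ge n-1$, then $S_{r+2}=0$ and so $\mathcal E_r\ge1$. For lower bounds we may therefore assume $r\le n-1$. Since $a_kB_k=S_{k+1}-S_k$,
$$\mathcal E_r\ge\frac{|a_k|B_k}{2P_n}\qquad\text{for }k\in\{r,r+1\}.\tag{16}$$

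Suppose first that $c_\infty=0$. Proposition 6 gives $|a_k|B_k\ge\frac12e^{-cn}$ for odd $k\le n$. Counting spanning trees gives $P_n\le n^{n-2}p^{n-1}\le c^{n-1}$. So $\mathcal E\to1$ by (16).

For the rest of this section let $0<c_\infty<\infty$. Take $M>c_\infty$. Take $\beta$ so close to $1$ that, in addition to (10),
$$-c_\infty\ell_\beta<2\Pi(c_\infty/2).\tag{17}$$
This is possible by (7).

### 5.1 The two parts of a term

Put
$$u_k=(1+kt)\binom nke^{-ck},\qquad v_k=B_kV_k .$$
For $0\le\alpha\le1$ define
$$\varphi(\alpha)=H(\alpha)-c\alpha-\log(1-e^{-c}),$$
$$\psi(\alpha)=\varphi(\alpha)+\frac{\delta(c\alpha)}c=\frac{\Psi(c\alpha)+g(c-c\alpha)-\Pi(c)}c .$$
By (2), (14) and Stirling's formula, uniformly for $0\le k\le n$,
$$u_k/P_n=e^{n\varphi(k/n)+O(\log n)},\qquad v_k/P_n=e^{n\psi(k/n)+O(\log n)}.\tag{18}$$
Both functions are jointly continuous in $(\alpha,c)$. When factors $e^{o(n)}$ do not matter, we evaluate them and all related constants at $c=c_\infty$.

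For odd $k$, the two main terms of (13) have the same sign. So (16) gives
$$\mathcal E_r\ge\frac{u_k+v_k}{3P_n},\qquad k\text{ the odd member of }\{r,r+1\}.\tag{19}$$

Next let $r\le n$ and $r/n\ge1/(1+e^c)+\varepsilon$. Then $u_{k+1}/u_k\le1-\varepsilon'$ for $r\le k<n$. Insert (13) into $S_r=-\sum_{k\ge r}a_kB_k$. The first terms of (13) form an alternating sum with decreasing absolute values. The error terms total $o(v_r)$, by (10) and (12). Hence, uniformly in such $r$,
$$S_r=\sum_{k=r}^nv_k+o(v_r)-(-1)^r\rho_ru_r,\qquad0\le\rho_r\le2.\tag{20}$$

The function $\varphi$ is strictly concave and positive at $0$, with its maximum at $1/(1+e^c)$. The value $\varphi(2/3)$ is strictly decreasing in $c$ and vanishes at $c=\log4$.

To describe $\psi$, put
$$\alpha_1=\frac{\Lambda(c/2)}c=\frac{e^{c/2}-2}{2(e^{c/2}-1)},\qquad\alpha_2=\frac{\Lambda(c)}c=\frac{e^c-2}{e^c-1}.$$
The number $\alpha_2$ increases with $c$ and equals $2/3$ at $c=\log4$.

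**Lemma 8.** Within $[0,1]$, the function $\psi$ is strictly increasing between $\alpha_1$ and $\alpha_2$, and strictly decreasing on either side. If $c\ge\log2$, then $\psi(\alpha_2)=0$. If $c\ge\log4$, then $\psi(\alpha_1)=-\log\cosh(c/4)$ and $c(1-\alpha_1)>1$.

*Proof.* Put $\lambda=c\alpha$ and $\mu=c-\lambda$. Let $\ell,T,T^*,\Delta$ refer to the maximiser in the definition of $\Psi(\lambda)$. Then $\Psi'(\lambda)=-\ell$, so
$$\psi'(\alpha)=\log\mu-\mu-\ell.\tag{21}$$
This is positive for $T<\mu<T^*$ and negative for $\mu\notin[T,T^*]$. Since $\mu=c-T^*+2T$, the condition $T<\mu<T^*$ means $c/2<\Delta<c$, that is, $\alpha_1<\alpha<\alpha_2$.

At $\alpha_2$ we have $\mu=T$, and at $\alpha_1$ we have $\mu=T^*>1$. In both cases $g(\mu)=f(\mu)-\mu\ell$. So $\Psi(\lambda)+g(\mu)$ equals $\Pi(c)$ at $\alpha_2$ and $2\Pi(c/2)$ at $\alpha_1$. Now apply (8). ∎

The next lemma links the positive numbers $v_k$ to $P_n$.

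**Lemma 9.** If $\liminf(n-r)t>1$, then
$$\sum_{k=r}^nv_k=P_n+O\Bigl(\sqrt n\,\bigl(v_r+P_n\cosh^{-n}(c/4)\bigr)\Bigr).$$

*Proof.* Put $m=n-r$. By (11),
$$\gamma_n\sum_{k=r}^nv_k=\frac1\pi\int_{-\infty}^{\ell_\beta}\frac{\operatorname{Im}\mathcal F}{|\mathcal F|^2}\,F_m(x)\,e^{-n\ell}d\ell .$$
Here $x<1$ and $\gamma_{m+1/2}=O(\gamma_m)$. So Lemma 4 gives $F_m(x)=\operatorname{Re}\mathcal F+O(\sqrt n\,\gamma_mx^m)$. With $\theta=\operatorname{Im}\log\mathcal F$, we obtain
$$\gamma_n\sum_{k=r}^nv_k=\frac1\pi\int_{-\infty}^{\ell_\beta}\sin\theta\cos\theta\;e^{-n\ell}d\ell+O(\sqrt n\,\gamma_nv_r).$$

Now apply (6) to $\log\mathcal F$ with the circle $|T|=\beta$. On this circle $|x|\ge e^{\ell_\beta}$ and $\log\mathcal F=O(1/t)$. Hence
$$\gamma_nP_n=\frac1\pi\int_{-\infty}^{\ell_\beta}\theta\,e^{-n\ell}d\ell+O(t^{-1}e^{-c\ell_\beta/t}).$$
The last error is $O(e^{2\Pi(c/2)/t})$ by (17).

By Lemma 5, uniformly $\theta=o(1)$ and $\theta=O(e^{(f(T^*)-f(T))/t})$. Since $|\theta-\sin\theta\cos\theta|\le\theta^2$, the two integrals differ by
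$$O\Bigl(\int_{-\infty}^{\ell_\beta}\exp\Bigl(\frac2t\bigl[f(T^*)-f(T)-\tfrac c2\ell\bigr]\Bigr)d\ell\Bigr)=O(e^{2\Pi(c/2)/t}).$$
Finally, $\gamma_nP_n\asymp n^{-1/2}e^{\Pi(c)/t}$ by (2) and (7). Formula (8) completes the proof. ∎

### 5.2 Below the threshold

If $c_\infty<\log2$, then $\varphi(1)=-\log(e^c-1)>0$. So $\varphi>0$ on $[0,1]$, and (18) and (19) give $\mathcal E\to1$.

Let $\log2\le c_\infty<\log4$. Then $\varphi>0$ on $[0,2/3]$, so $\mathcal E_r\to\infty$ uniformly for $r\le2n/3$. Also $\alpha_2<2/3$, so $\psi<0$ on $[2/3,1]$. For $r>2n/3$, apply (20) to the even member $r'$ of $\{r,r+1\}$. It gives $S_{r'}\le o(P_n)$, and so $\mathcal E_r\ge1-o(1)$. Again $\mathcal E\to1$.

### 5.3 At and above the threshold

Let $c_\infty\ge\log4$. Since $\Lambda(\log4)=\lambda_0$, the number $\alpha^*=\max(\lambda_0/c,\alpha_1)$ equals $\lambda_0/c$ for $c\le\log16$ and $\alpha_1$ for $c\ge\log16$. Moreover
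$$\alpha_1\le\alpha^*\le2/3\le\alpha_2,$$
and the last inequality is strict if $c>\log4$. By Lemma 8 and (9),
$$\psi(\alpha^*)=-I(c),\qquad\varphi\le\psi\le0\ \text{ on }[\alpha^*,1].$$
In particular $\alpha^*>1/(1+e^c)$, so (20) applies whenever $r\le n$ and $r/n\ge\alpha^*-o(1)$.

*Upper bound.* Let $r/n\to\alpha\in[\alpha^*,\alpha_2]$. By Lemma 8, we may apply Lemma 9 at $r_1=\lfloor\alpha_1n\rfloor$. Combine it with (20). Every $v_k$ with $k$ between $r_1$ and $r$, and every error term, is at most $P_ne^{n\psi(\alpha)+o(n)}$. Hence
$$|S_r/P_n-1|\le e^{n\psi(\alpha)+o(n)}.$$
Taking $\alpha=\alpha^*$ gives the upper bound in (b). Taking $\alpha=2/3$ gives (a), since $\psi(2/3)<\psi(\alpha_2)=0$ when $c_\infty>\log4$.

*Lower bound.* Let $r$ minimise $\mathcal E_r$, and pass to a subsequence on which $r/n\to\alpha$. If $\alpha>\alpha_2$, then (20) gives $S_r=o(P_n)$, so $\mathcal E_r\ge1-o(1)$.

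If $\alpha\le\alpha_2$, then by (18) and (19) it suffices to show that $\max(\varphi(\alpha),\psi(\alpha))\ge-I(c)$.

- If $\alpha^*=\alpha_1$, this holds because $\alpha_1$ minimises $\psi$ on $[0,\alpha_2]$.
- If $\alpha^*=\lambda_0/c$, then $\psi\ge-I(c)$ on $[\alpha^*,\alpha_2]$ by monotonicity. Also $\varphi\ge\varphi(\alpha^*)=-I(c)$ on $[0,\alpha^*]$ by concavity.

### 5.4 The critical window

Now $c=\log4+z/\sqrt n+O(1/n)$. Lemma 9 with $r=0$ gives $\sum_kv_k\sim P_n$. By (2) and (12), for $k/n$ near $2/3$,
$$v_k/P_n\sim K_1(k/n,c)\,n^{-1/2}e^{n\psi(k/n)},$$
with $K_1$ continuous and positive. The unique maximum of $\psi$ is at
$$\alpha_2=\frac23+\frac{4z}{9\sqrt n}+O(1/n).$$
Differentiating (21) gives
$$\psi''=c\Bigl(1-\frac1\mu+\Bigl[\frac{T^*}{T^*-1}+\frac{2T}{1-T}\Bigr]^{-1}\Bigr).$$
At $c=\log4$ and $\alpha=2/3$ we have $\mu=T=c/3$ and $T^*=4c/3$. So there $\psi''=-1/s^2$, where
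$$s^2=\frac{2(3+2\log4)}{9(3-\log4)}.$$
Laplace's method for sums now gives, for fixed $y$ and $r(y)=\lfloor2n/3+y\sqrt n\rfloor$,
$$\frac1{P_n}\sum_{k\ge r(y)}v_k\to1-\Phi\Bigl(\frac{y-4z/9}s\Bigr).\tag{22}$$

Taylor expansion of $\varphi$ in $(\alpha,c)$ gives
$$n\varphi(r(y)/n)=-\sqrt n\,(y\log8+z+o(1)).$$
Put $y_0=-z/\log8$.

If $y>y_0$, then $u_{r(y)}=o(P_n)$. So (20) and (22) give $\mathcal E_{r(y)}\to\Phi((y-4z/9)/s)$.

If $y<y_0$, then (18), (19) and the concavity of $\varphi$ give $\mathcal E_r\to\infty$ uniformly for $r\le r(y)$. For $r>r(y)$, apply (20) to the even member $r'$ of $\{r,r+1\}$. It gives $S_{r'}\le\sum_{k\ge r(y)}v_k+o(P_n)$, and so $\mathcal E_r\ge\Phi((y-4z/9)/s)-o(1)$.

Letting $y\to y_0$ from both sides yields $\mathcal E\to\Phi(-\tau z)$ with $\tau=(1/\log8+4/9)/s$. This simplifies to the constant in (c).

## 6. Proof of Theorem 1 for unbounded mean degree

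Let $c\to\infty$, and put $w_n=2^nq^{n^2/4}$. Then $e^{-nI(c)}=w_ne^{o(n)}$, and $P_n=e^{-o(n)}$ by (2).

*Upper bounds.* Theorem 3(a) gives $|P_n-S^*|\le w_ne^{o(n)}$. Since $p\le p_0$, we have $B_k=O(w_n)$ for $|k-n/2|\le3$. Hence $\mathcal E_{\lfloor n/2\rfloor}\le w_ne^{o(n)}$. Similarly,
$$|P_n-S_{\lfloor2n/3\rfloor}|\le3^nq^{n^2/4}+2^nq^{2n^2/9},$$
which proves (a).

*Lower bound.* We use the standard inequalities $\binom nk\ge e^{nH(k/n)}/(n+1)$ and $H(\alpha)\ge4\alpha(1-\alpha)\log2$. Once $c\ge4\log2$, they give $B_k\ge w_n/(n+1)$ for all $0\le k\le n$.

Let $r\le n-1$ minimise $\mathcal E_r$, and let $k$ be the odd member of $\{r,r+1\}$. By (16), the required bound $\mathcal E_r\ge w_ne^{-o(n)}$ holds whenever $|a_k|\ge e^{-o(n)}$. After passing to a subsequence, one of four cases occurs.

1. **$t\to0$ and $kt$ is bounded.** Proposition 6 gives $|a_k|\ge\frac12q^{k^2}=e^{-O(1/t)}=e^{-o(n)}$.

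2. **$t\to0$ and $kt\to\infty$.** Lemma 7 applies.

3. **$p\to p_\infty>0$ and $k\to\infty$.** Then $|a_k+1|\le2(1-P_k)\to0$.

4. **$p\to p_\infty>0$ and $r$ is constant.** Suppose that $\mathcal E_r\le w_n$ along a subsequence. By (16), $|a_r(p)|\le e^{-\Omega(n^2)}$. The polynomial $a_r(p)$ is nonzero, since $a_r(0)=(-1)^r$. Hence $|p-p_\infty|\le e^{-\Omega(n^2)}$.

   Let $j\ge r$ be least with $a_j(p_\infty)\ne0$. It exists because $a_j(p_\infty)\to-1$ as $j\to\infty$. Then $|a_i(p)|\le e^{-\Omega(n^2)}$ for $r\le i<j$. Theorem 3(b) gives $P_n-S_r\sim a_j(p_\infty)B_j$. So $\mathcal E_r\ge e^{-O(n)}$, contradicting $\mathcal E_r\le w_n$.

This completes the proof of Theorem 1. ∎
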